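\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,cite}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title[Strong mixing of the Airy$_2$ process]
{Strong mixing of the Airy$_2$ process with the sharp exponent}
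\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the Airy$_2$ process is strongly mixing in the sense of
  Rosenblatt, and in fact absolutely regular. For two half-lines at distance
  $d$, the mixing coefficients satisfy
  \[
    \alpha(d)=d^{-1+o(1)},\qquad \beta(d)=d^{-1+o(1)}.
  \]
  We also find the exponent for two intervals of arbitrary lengths, and the
  results extend to any fixed number of Airy lines. In contrast with the
  Airy$_1$ process, the interaction between distant regions cannot be removed
  by truncation. We show instead that it can be absorbed by a drift of small
  entropy. The proof combines optimizer localization for a matrix variational
  problem with a monotone likelihood ratio property. As consequences, the Airy
  line ensemble is a Bernoulli system, although it is not strongly mixing, and
  measurable local observables with more than six moments obey a functional
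  central limit theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Two stationary processes describe the spatial fluctuations of the basic growth
geometries in the Kardar--Parisi--Zhang (KPZ) universality class. At a fixed
time, the KPZ fixed point \cite{MQR} started from flat data is a rescaled
Airy$_1$ process. Started from a narrow wedge, it is a rescaled Airy$_2$ process
minus a parabola. The Airy$_2$ process was introduced by Pr\"ahofer and Spohn
\cite{PS}. It is the top curve $X_1$ of the stationary Airy line ensemble
\[
  X_1(x)>X_2(x)>\cdots,\qquad x\in\R,
\]
constructed as a family of continuous curves by Corwin and Hammond \cite{CH}.

This paper concerns the dependence between distant parts of these curves. For
$I\subset\R$ and $k\in\N\cup\{\infty\}$, let $\F^k_I$ be the sigma-field
generated by the first $k$ curves on $I$. The strong mixing coefficient of two
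sigma-fields is
\[
  \alpha(\mathcal G,\mathcal H)
  =\sup_{G\in\mathcal G,\,H\in\mathcal H}
   |\Prob(G\cap H)-\Prob(G)\Prob(H)|.
\]
The coefficient of absolute regularity $\beta(\mathcal G,\mathcal H)$ is the
total variation distance between the joint law and the product of the
marginals. We use the normalization $\|\mu-\nu\|_{\TV}=\sup_E|\mu(E)-\nu(E)|$,
so that $2\alpha\le\beta$; see \cite{Bradley}. A stationary process is
\emph{strongly mixing} if the $\alpha$-coefficient of two half-lines tends to
zero with their distance.

The Airy$_1$ process has this property. This was observed by Basu and
Bhattacharjee \cite[Remark~1]{BB}, and Chen and Pu \cite[Proposition~3.1]{CP}
obtained the bound $C\e^{-cd^3}$ at distance $d$. The reason is that last
passage geodesics ending in the two half-lines stay in disjoint half-planes with
overwhelming probability. For the Airy$_2$ process all geodesics leave from one
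point, and correlations are long-ranged. Widom \cite{Widom} proved that
\begin{equation}\label{E:Widom}
  \Cov(X_1(0),X_1(x))=x^{-2}+O(x^{-4}),\qquad x\to\infty.
\end{equation}
The integral of \eqref{E:Widom} over two opposite half-lines diverges, however
far apart they are. To our knowledge, it has remained open whether the Airy$_2$
process is strongly mixing at all.

Our main theorem answers this question and identifies the exponent.

\begin{theorem}[Mixing of the Airy lines]\label{T:main}
  For $d\ge2$ and $\ell,\ell'\in[1,\infty]$, put $I=[-\ell,0]$ and
  $J=[d,d+\ell']$, an infinite length being read as a half-line. For every
  $k\in\N$ there is $C=C(k)$ such that
  \begin{equation}\label{E:upper}
    \beta(\F^k_I,\F^k_J)
    \le C(\log d)^{24}\,\frac{\sqrt{(\ell\wedge d)(\ell'\wedge d)}}{d^2}.
  \end{equation}
  For every $\varepsilon>0$ there are $c,d_0>0$, depending only on
  $\varepsilon$, such that
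  \begin{equation}\label{E:lower}
    \alpha(\F^1_I,\F^1_J)
    \ge c\,d^{-\varepsilon}\,
    \frac{\sqrt{(\ell\wedge d)(\ell'\wedge d)}}{d^2},\qquad d\ge d_0.
  \end{equation}
\end{theorem}

Thus both coefficients are $d^{-2+o(1)}$ for two unit intervals,
$d^{-3/2+o(1)}$ for a half-line and a unit interval, and $d^{-1+o(1)}$ for two
half-lines. In particular, \eqref{E:Widom} does not predict the mixing rate of
the process. The two bounds differ by a factor $d^{o(1)}$, which we do not
determine.

Earlier work controls smaller classes of events. Expansions of the two-point
distribution function were found in \cite{AvM,Widom}. Corwin and Sun \cite{CS}
proved that the Airy line ensemble is mixing in the sense of ergodic theory,
where the two events are fixed before one of them is shifted. Dauvergne
\cite{Dau} obtained Brownian comparison estimates for several distant patches of
a given length. Pu \cite{Pu} used association to prove central limit theorems
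and results on extremes for both Airy processes. Himwich and Parekh \cite{HP}
proved a mixing estimate for the directed landscape under a common spatial shift
of both endpoints; the Airy$_2$ process corresponds to moving one endpoint only.
None of these results is uniform over the events of two half-lines of the
Airy$_2$ process.

Our proof has some resemblance to that of Chen and Pu \cite{CP}. They write a later
height as a variational problem over an earlier profile, and obtain
decorrelation by controlling where its optimizer lies. We work with the
Rayleigh--Ritz problem for a matrix Ornstein--Uhlenbeck process, whose top
eigenvalues approximate the Airy lines. The earlier profile is now the spectrum
at time zero, and the optimizer is an eigenvector. Control of the optimizer
gives a small error rather than an exact equality, and a small error says
nothing about a general measurable event. A strong form of association closes
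this gap:
\begin{align*}
  &\text{monotone likelihood ratios}\ +\ \text{optimizer localization}\\
  &\hspace{12em}\Longrightarrow\ \text{decorrelation in total variation}.
\end{align*}
First, for two ordered initial spectra, the total variation distance between
the future top curves is attained on increasing events. Second, raising the
initial spectrum by its typical fluctuation raises the top curves at time $t$ by
at most $t^{-1+o(1)}$. Third, the optimizer at time $t$ overlaps the top of the
spectrum at slightly earlier times, so a drift acting on a few eigenvalues
raises the curves by at least as much. The entropy of this drift is about
$\int_d^\infty t^{-2}\dd t$. Each half-line therefore depends on the spectrum
at time zero only to order $d^{-1/2+o(1)}$ in total variation, and the two
factors multiply. Driving two initial spectra by the same noise is a familiar
device in the study of Dyson Brownian motion; see \cite{LY,Bourgade}.

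We give two applications. The first concerns the entire ensemble. It shows that
$k<\infty$ is necessary in Theorem~\ref{T:main}, and it strengthens the result
of \cite{CS}.

\begin{theorem}[The full ensemble]\label{T:full}
  The Airy line ensemble is not strongly mixing. Indeed,
  \begin{equation}\label{E:nonmixing}
    \liminf_{d\to\infty}\alpha\big(\F^\infty_{\{0\}},\F^\infty_{\{d\}}\big)>0.
  \end{equation}
  Nevertheless, the shift $X\mapsto X(\cdot+1)$ is isomorphic to a Bernoulli
  shift.
\end{theorem}

The second application needs no monotonicity or continuity of the observable.

\begin{theorem}[Functional central limit theorem]\label{T:CLT}
  Let $k\in\N$, let $f:C([0,1];\R^k)\to\R$ be Borel, and put
  $Z_j=f\big((X_i(j+\cdot))_{i\le k}\big)$. If $\E|Z_0|^p<\infty$ for some
  $p>6$, then $\varsigma^2=\sum_{j\in\mathbb Z}\Cov(Z_0,Z_j)$ converges
  absolutely and, as $L\to\infty$,
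  \[
    \Big\{L^{-1/2}\sum_{1\le j\le Ls}(Z_j-\E Z_0)\Big\}_{s\in[0,1]}
    \xrightarrow{\ \mathrm d\ }\{\varsigma W(s)\}_{s\in[0,1]}
  \]
  in the Skorokhod space, where $W$ is a standard Brownian motion.
\end{theorem}

\begin{remark}[Further questions]\label{rem:questions}
  We expect the half-line coefficients to be of exact order $1/d$. The proof of
  \eqref{E:nonmixing} uses about $d^3$ curves, which suggests that the first
  $k(d)$ curves decouple whenever $k(d)\ll d^3$; we treat only fixed $k$. One
  may also ask whether the narrow wedge solution of the KPZ equation, whose
  covariance was studied in \cite{GP}, is strongly mixing once its parabola is
  removed.
\end{remark}

Section~\ref{S:inputs} sets up the matrix model and its spectral estimates.
Section~\ref{S:MLR} reduces total variation to increasing events, and
Section~\ref{S:localization} contains the two estimates on the optimizer.
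These are combined in Section~\ref{S:mixing} to prove Theorem~\ref{T:main}.
Theorems~\ref{T:full} and~\ref{T:CLT} are proved in
Section~\ref{S:applications}.

\section{Matrix model, variational formula and spectral inputs}\label{S:inputs}

Equip the $n\times n$ Hermitian matrices with the inner product $\Tr(MM')$, and
let $B$ be a standard Brownian motion in this Euclidean space. We write
$\lambda_1(M)\ge\cdots\ge\lambda_n(M)$ for the eigenvalues of $M$ and identify
scalars with multiples of the identity. Put $N=n^{1/3}$ and consider
\begin{equation}\label{E:OU}
  \mathrm dU(t)=\mathrm dB(t)-\frac{U(t)+2N^2}{2N}\dd t.
\end{equation}
For $\zeta\in\R^n$, let $U^\zeta$ be the solution started from $\diag\zeta$. All
these solutions are driven by the same $B$. Explicitly,
\begin{equation}\label{E:solution}
  U^\zeta(t)=\e^{-t/2N}\big(\diag\zeta+\widetilde B(\tau_t)+2N^2\big)-2N^2,
  \qquad \tau_t=N(\e^{t/N}-1),
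\end{equation}
where $\widetilde B$ is a Hermitian Brownian motion not depending on $\zeta$.
Thus $\zeta\mapsto U^\zeta(t)$ is affine and order preserving. By unitary
invariance, the law of the eigenvalue process of a solution depends only on its
initial spectrum.

The invariant law of \eqref{E:OU} is that of $B(N)-2N^2$, a shifted GUE matrix.
Let $\eta=(\eta_1>\cdots>\eta_n)$ be the spectrum of such a matrix, independent
of $B$. We write $U=U^\eta$ and $\Lambda_j(t)=\lambda_j(U(t))$. Then $\Lambda$
is a stationary reversible Markov process, which we extend to $t\in\R$. For each
$k$,
\begin{equation}\label{E:convergence}
  (\Lambda_j(2x))_{j\le k,\,x\in\R}\xrightarrow{\ \mathrm d\ }
  (X_j(x))_{j\le k,\,x\in\R},\qquad n\to\infty,
\end{equation}
locally uniformly. This is the edge limit of Dyson Brownian motion
\cite{CH,DOV}, rewritten using \eqref{E:solution}.

The variational formula behind our estimates is
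\begin{equation}\label{E:variational}
  \lambda_j(M)=\max_{\dim V=j}\ \min_{v\in V,\,|v|=1}\langle v,Mv\rangle .
\end{equation}
It shows that $M\le M'$ implies $\lambda_j(M)\le\lambda_j(M')$. Let
$\mathcal V_k(M)$ be the set of unit vectors in the span of the eigenvectors of
$M$ with eigenvalue at least $\lambda_k(M)$. Then \eqref{E:variational} also
gives, for Hermitian $K$,
\begin{equation}\label{E:raise}
  \lambda_j(M+K)\ge\lambda_j(M)+\min_{v\in\mathcal V_k(M)}\langle v,Kv\rangle,
  \qquad j\le k.
\end{equation}

Throughout, $C$ and $c$ are positive constants that may depend on $k$ and on a
moment exponent $p$, but not on $n$, $d$ or $\ell$. The dimension $n$ is always
the last parameter to be chosen. It may be taken large in terms of $k$, $d$ and
a finite length $\ell$.

We need some known estimates. The minimum of $X_k$ on $[0,1]$ has a lower tail
bounded by $C\e^{-cu}$; see \cite[Section~1.2]{Dau}. By \eqref{E:convergence},
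for every $M$ and all $n$ large in terms of $k$ and $M$,
\begin{equation}\label{E:lowertail}
  \Prob\Big(\min_{0\le t\le1}\Lambda_k(t)\le-u\Big)\le C\e^{-cu},
  \qquad 1\le u\le M.
\end{equation}
Let $\nu$ be the semicircle probability measure on $[-4N^2,0]$, and define
$0=\gamma_0>\gamma_1>\cdots>\gamma_n=-4N^2$ by $\nu([\gamma_j,0])=j/n$. Then
$cj^{2/3}\le|\gamma_j|\le Cj^{2/3}$, and $\gamma_{j-1}-\gamma_j\le Cj^{-1/3}$
for $1\le j\le4n/5$. The count $\mathcal N(x)=\#\{j:\eta_j>x\}$ has the law of a
sum of independent Bernoulli variables \cite{HKPV}, and
\begin{align}
  &\Prob(\eta_1>u)\le C\e^{-cu}\quad(u\ge0),\qquad
   \sup_x\big|\E\mathcal N(x)-n\nu([x,\infty))\big|\le C,\label{E:GUE}\\
  &\Var\mathcal N(\gamma_j)\le C\log(2j),\qquad 1\le j\le 4n/5.
  \label{E:GUEvar}
\end{align}
The two bounds in \eqref{E:GUE} are from \cite{Aubrun} and \cite{GT}. Gustavsson
\cite[Lemma~2.3]{Gus} proved that
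$\Var\mathcal N(\gamma_j)\sim(2\pi^2)^{-1}\log j$ along every sequence with
$j\to\infty$ and $j\le4n/5$. For bounded $j$ the variance is at most the mean,
so \eqref{E:GUEvar} follows.

We measure rigidity by
\[
  \Xi(\eta)=\max_{j\le n}\frac{|\eta_j-\gamma_j|}{w_j},\qquad
  w_j=\hat\jmath^{\,-1/3}\log(2\hat\jmath),\qquad
  \hat\jmath=\min\{j,n+1-j\}.
\]
Note that $w_j\le2$. The next bound has no factor of $\log n$, which is
essential for us.

\begin{lemma}\label{L:rigidity}
  For $1\le u\le n$, we have $\Prob(\Xi(\eta)>u)\le C\e^{-c\sqrt u}$.
\end{lemma}

\begin{proof}
  We may assume that $u$ is large. The law of $\eta$ is symmetric about $-2N^2$,
  and this reflection takes $\gamma_{n+1-j}$ to $\gamma_{j-1}$. It therefore
  suffices to treat $j\le(n+1)/2$. Let $v=c_0\sqrt u$ with $c_0$ small, and put
  $j_0=\lceil v^2\rceil$.

  For $j\ge j_0$, put $m=\lceil v\log(2j)\rceil\le j/2$. If
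  $\eta_j\notin[\gamma_{j+m},\gamma_{j-m}]$, then one of
  $\mathcal N(\gamma_{j\pm m})$ differs from its mean by at least $m-C$. By
  \eqref{E:GUEvar} and Bernstein's inequality, this has probability at most
  $C\e^{-cm}$. Summing over $j$, outside an event of probability $C\e^{-cv}$ we
  have $|\eta_j-\gamma_j|\le Cvw_j$ for all $j\ge j_0$, and also $\eta_1\le v$.
  For $j<j_0$ we then have $\gamma_{2j_0}\le\eta_j\le v$. Hence
  $|\eta_j-\gamma_j|\le Cv^{4/3}\le Cv^2w_j$. Choosing $c_0$ with $Cv^2\le u/2$
  completes the proof.
\end{proof}

For $2\le z\le N$, the locations $\gamma_j$ satisfy
\begin{equation}\label{E:sums}
\begin{gathered}
  \sum_j\frac1{z-\gamma_j}\le N-\sqrt z+\frac z{2N},\\
  \sum_j\frac1{(z-\gamma_j)^2}\le\frac C{\sqrt z},\qquad
  \sum_j\frac{w_j}{(z-\gamma_j)^2}\le\frac{C\log z}{z}.
\end{gathered}
\end{equation}
Indeed, the first sum is at most
\[
  n\int\frac{\nu(\mathrm dx)}{z-x}=\frac{2N^2+z-\sqrt{z^2+4N^2z}}{2N}.
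\]
The other two bounds follow from $|\gamma_j|\ge cj^{2/3}$; the indices $j>n/2$
contribute at most $CN^{-2}\log n$ to the last sum.

Our final input is an upper bound for the top eigenvalue from an arbitrary
initial spectrum. Its proof is the usual comparison of last passage percolation
with a stationary system of queues.

\begin{lemma}\label{L:edge}
  For every $M\ge1$, the following holds when $n$ is large in terms of $M$. Let
  $\zeta\in\R^n$, $z>\max_j\zeta_j$ and $T,u\in[1,M]$. Suppose that
  \[
    \sum_j\frac1{z-\zeta_j}\le N+\rho,\qquad
    \sum_j\frac1{(z-\zeta_j)^2}\le\sigma^2,
  \]
  where $|z|,|\rho|\le M$ and $0<\sigma\le M$. Then, with probability at least
  $1-C\e^{-cu}$,
  \begin{equation}\label{E:edge}
    \lambda_1(U^\zeta(t))\le z+\rho t+\frac{t^2}4+u\big(\sqrt T+T\sigma\big)+1,
    \qquad 0\le t\le T.
  \end{equation}
  The constants $C,c$ are absolute.
\end{lemma}

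\begin{proof}
  Let $W_1,\dots,W_n$ be independent two-sided standard Brownian motions with
  drifts $\zeta_1,\dots,\zeta_n$. As a process in $r\ge0$,
  $\lambda_1(B(r)+r\diag\zeta)$ has the law of
  \[
    G(r)=\max_{0=r_0\le\cdots\le r_n=r}\sum_{j=1}^n\big(W_j(r_j)-W_j(r_{j-1})\big).
  \]
  See \cite{OY2} for $\zeta=0$, and \cite{OC} and \cite[Section~5]{BBO} for
  drifts. (In both models, the Cameron--Martin density of the drift, conditioned
  on the full shape process, is the Harish-Chandra function of the final shape.)
  By time inversion, $\lambda_1(\diag\zeta+B(\tau))$ has the law of
  $\tau G(1/\tau)$ as a process in $\tau>0$.

  Let $F_0$ be an independent two-sided Brownian motion with drift $z$ and
  $F_0(0)=0$. Define
  \[
    F_j(r)=\sup_{s\le r}\{F_{j-1}(s)+W_j(r)-W_j(s)\},\qquad
    q_j=F_j(0)-F_{j-1}(0).
  \]
  Then $G\le F_n$ on $[0,\infty)$. By the Brownian Burke theorem \cite{OY1},
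  $F_j-F_j(0)$ is a Brownian motion with drift $z$, and its restriction to
  $(-\infty,0]$ is independent of $q_j$, which is exponential with rate
  $z-\zeta_j$. By induction, the $q_j$ are independent. Write
  $F_n(r)=\sum_jq_j+zr+\widehat W(r)$, where $\widehat W$ is a standard Brownian
  motion. We obtain
  \[
    \tau G(1/\tau)\le z+\tau\sum_jq_j+\tau\widehat W(1/\tau),\qquad\tau>0,
  \]
  and the last term is again a standard Brownian motion.

  If $\mathsf e$ is a standard exponential variable and $0\le b\le1/2$, then
  $\E\e^{b(\mathsf e-1)}\le\e^{b^2}$. Hence
  $\E\exp\{\sum_j(q_j-\E q_j)/(2\sigma)\}\le\e^{1/4}$. It follows that, with
  probability at least $1-C\e^{-cu}$,
  \[
    \lambda_1(\diag\zeta+\widetilde B(\tau))
    \le z+\tau(N+\rho)+u\big(\sqrt{\tau_T}+\tau_T\sigma\big),
    \qquad0\le\tau\le\tau_T.
  \]
  Insert this in \eqref{E:solution} and use
  \[
    \e^{-t/2N}(\tau_tN+2N^2)-2N^2=2N^2\big(\cosh(t/2N)-1\big).
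  \]
  As $n\to\infty$, this expression tends to $t^2/4$, while $\tau_t\to t$ and
  $\e^{-t/2N}\to1$, uniformly for $t\le M$. This gives \eqref{E:edge}.
\end{proof}

\section{Monotone likelihood ratios}\label{S:MLR}

Fix $k<n$ and times $0<t_1<\cdots<t_m$. For $\zeta\in\R^n$, let $P_\zeta$ be the
law on $\R^{km}$ of
\begin{equation}\label{E:array}
  \big(\lambda_j(U^\zeta(t_i))\big)_{j\le k,\,i\le m}.
\end{equation}
Vectors are compared coordinatewise, and a set $E$ is increasing if $y\in E$ and
$y'\ge y$ imply $y'\in E$. By \eqref{E:solution} and \eqref{E:variational},
\begin{equation}\label{E:monotone}
  P_\zeta(E)\le P_{\zeta'}(E)
  \qquad\text{for $\zeta\le\zeta'$ and increasing Borel $E$}.
\end{equation}
We now show that increasing sets detect the whole difference between these two
laws. Let $\mathbb W=\{x\in\R^n:x_1>\cdots>x_n\}$.

\begin{proposition}\label{P:MLR}
  If $x,x'\in\mathbb W$ and $x\le x'$, then
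  \[
    \|P_{x'}-P_x\|_{\TV}=\sup_E\big(P_{x'}(E)-P_x(E)\big),
  \]
  where $E$ ranges over closed increasing subsets of $\R^{km}$.
\end{proposition}

\begin{proof}
  A nonnegative function $g$ on a Euclidean space is MTP$_2$ if
  $g(a\vee b)g(a\wedge b)\ge g(a)g(b)$ for all $a,b$. This class is closed under
  products, pointwise limits and integration over some of the coordinates
  \cite{KR}. It contains every log-concave function of the difference of two
  coordinates. In particular it contains $\one_{\mathbb W}$, the function
  $\Delta(x)=\prod_{i<j}(x_i-x_j)_+$, and the Gaussian kernel
  $\prod_jp_s(x_j-y_j)$.

  Let $\mathsf q_s(x,y)$ be the transition density of $n$ independent Brownian
  motions killed on leaving $\mathbb W$, set to zero off
  $\mathbb W\times\mathbb W$. If the killing is imposed only at the times
  $is/2^r$, $0\le i\le2^r$, the resulting kernel is an integral of products of
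  the functions above. It is therefore MTP$_2$ in $(x,y)$. As $r\to\infty$ these
  kernels converge pointwise to $\mathsf q_s$, because a Brownian bridge that
  reaches the boundary of $\mathbb W$ almost surely leaves its closure. Hence
  $\mathsf q_s$ is MTP$_2$.

  By \eqref{E:solution}, it is enough to consider the eigenvalues of
  $\diag x+\widetilde B(s_i)$ at the times $s_i=\tau_{t_i}$. These form a Dyson
  Brownian motion and have joint density
  \[
    \frac{\Delta(y^m)}{\Delta(x)}\prod_{i=1}^m
    \mathsf q_{s_i-s_{i-1}}(y^{i-1},y^i),\qquad y^0=x,\quad s_0=0.
  \]
  Integrate out all but the top $k$ coordinates at each time, and call the
  resulting density $p_x(y)$. Then $(x,y)\mapsto\Delta(x)p_x(y)$ is MTP$_2$. It
  is positive when $x\in\mathbb W$ and $y$ lies in the set $\mathcal S$ of arrays
  that are strictly ordered at each time, and it vanishes otherwise. For
  $y\le y'$ in $\mathcal S$ we get
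  \[
    p_{x'}(y')\,p_x(y)\ge p_{x'}(y)\,p_x(y').
  \]
  Thus $p_{x'}/p_x$ is nondecreasing on $\mathcal S$.

  The total variation distance is attained on
  $E_0=\{y\in\mathcal S:p_{x'}(y)>p_x(y)\}$. For compact $E_1\subset E_0$, the
  set $E=E_1+[0,\infty)^{km}$ is closed and increasing, and
  $E_1\subset E\cap\mathcal S\subset E_0$. Inner regularity finishes the proof.
\end{proof}

\section{Optimizer localization}\label{S:localization}

In this section $k$ is fixed, $d$ is large in terms of $k$, and
$1\le\ell<\infty$. Put
\begin{equation}\label{E:delta}
  \delta=2(\log d)^4\,(w_1,\dots,w_n),\qquad
  \varphi(t)=\frac{C_1(\log t)^5}{t},
\end{equation}
where $C_1$ is a large absolute constant. By Lemma~\ref{L:rigidity}, two
independent copies of $\eta$ are very likely to differ by at most $\delta$ in
every coordinate.

The first estimate says that the optimizers in \eqref{E:variational} at a late
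time hardly feel such a change of the initial spectrum. We do not estimate
eigenvectors directly. Instead we magnify the perturbation, bound its effect
crudely, and scale back by convexity.

\begin{proposition}\label{P:distant}
  With probability at least $1-C\e^{-c(\log d)^2}$,
  \[
    \lambda_j(U^{\eta+\delta}(t))\le\Lambda_j(t)+\varphi(t)
    \qquad\text{for all $j\le k$ and $t\in[d,d+\ell]$}.
  \]
\end{proposition}

\begin{proof}
  Put $u=(\log d)^4$. By Lemma~\ref{L:rigidity}, we may restrict to the event
  $\Xi(\eta)\le u$. Fix an integer $y\in(d-1,d+\ell]$ and set
  \[
    S=y^{3/2},\qquad z=y^2/4,\qquad\zeta=\eta+S\delta.
  \]
  Since $d$ is large, $|\zeta_j-\gamma_j|\le3Suw_j\le z/2$. Therefore
  $z-\zeta_j\ge(z-\gamma_j)/2$ and
  \[
    \frac1{z-\zeta_j}\le\frac1{z-\gamma_j}+\frac{6Suw_j}{(z-\gamma_j)^2}.
  \]
  By \eqref{E:sums}, the hypotheses of Lemma~\ref{L:edge} hold with
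  \[
    \rho=-\frac y2+Cy^{-1/2}(\log y)^5,\qquad\sigma=Cy^{-1/2}.
  \]
  Apply that lemma conditionally on $\eta$, with $T=y+1$ and deviation parameter
  $(\log y)^2$. Since $z-yt/2+t^2/4=(t-y)^2/4$, we find that
  \begin{equation}\label{E:magnified}
    \lambda_1(U^\zeta(t))\le C\sqrt y\,(\log y)^5,\qquad t\in[y,y+1],
  \end{equation}
  outside an event of probability $C\e^{-c(\log y)^2}$. By \eqref{E:lowertail}
  and stationarity, $\Lambda_k\ge-(\log y)^2$ on $[y,y+1]$ outside another event
  of at most this probability.

  As $U^\zeta(t)$ is affine in $\zeta$, we have the matrix inequality
  \[
    U^{\eta+\delta}(t)=\Big(1-\frac1S\Big)U(t)+\frac1SU^\zeta(t)
    \le\Big(1-\frac1S\Big)U(t)+\frac{\lambda_1(U^\zeta(t))}S.
  \]
  Hence, for $j\le k$ and $t\in[y,y+1]$, \eqref{E:magnified} gives
  \[
    \lambda_j(U^{\eta+\delta}(t))-\Lambda_j(t)
    \le\frac{\lambda_1(U^\zeta(t))-\Lambda_j(t)}S
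    \le\frac{C(\log y)^5}y\le\varphi(t).
  \]
  Summing the exceptional probabilities over $y$ gives a bound that does not
  depend on $\ell$.
\end{proof}

The second estimate locates the optimizers relative to the spectrum at a
slightly earlier time. For $s\ge d-1$, define the nonnegative matrix
\[
  \chi_s=(U(s)+a_s)_+,\qquad a_s=(\log s)^4.
\]
It is supported on the eigenvectors of $U(s)$ with eigenvalue above $-a_s$. Call
$s$ \emph{good} if
\begin{equation}\label{E:good}
  \e^{-h/2N}\langle v,\chi_sv\rangle\ge1
  \qquad\text{for all $h\in[0,1]$ and $v\in\mathcal V_k(U(s+h))$}.
\end{equation}

\begin{proposition}\label{P:recent}
  For $s\in[d-1,d+\ell]$ and $1\le p<\infty$,
  \[
    \Prob(s\text{ is not good})\le C\e^{-c(\log s)^2},\qquad
    \big\|\Tr\chi_s^2\big\|_p\le C(\log s)^{14}.
  \]
\end{proposition}

\begin{proof}
  Write $a=a_s$. The process
  \[
    V(h)=U(s+h)-\e^{-h/2N}\chi_s,\qquad h\ge0,
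  \]
  solves \eqref{E:OU} with the noise after time $s$. Its initial eigenvalues are
  $\zeta_j=\min\{\Lambda_j(s),-a\}$. By Lemma~\ref{L:rigidity}, outside an event
  of probability $C\e^{-c\sqrt a}$ we have $\Xi(\Lambda(s))\le a/8$, and so
  $\zeta_j\le\min\{\gamma_j+a/4,-a\}$. Take $z=-a/2$. Then
  \[
    z-\zeta_j\ge\max\Big\{\frac a2,\,|\gamma_j|-\frac{3a}4\Big\}
    \ge\frac{a-\gamma_j}6,\qquad
    (a-\gamma_j)-(z-\zeta_j)\le\frac{7a}4,
  \]
  and consequently
  \[
    \frac1{z-\zeta_j}\le\frac1{a-\gamma_j}+\frac{11a}{(a-\gamma_j)^2}.
  \]
  By \eqref{E:sums} at the point $a$, Lemma~\ref{L:edge} applies, conditionally
  on $U(s)$, with $\rho=C\sqrt a$ and $\sigma=C$. Take $T=1$ and deviation
  parameter $\sqrt a$, and use \eqref{E:lowertail}. With probability at least
  $1-C\e^{-c\sqrt a}$, for all $h\in[0,1]$,
  \[
    \lambda_1(V(h))\le-\frac a2+C\sqrt a\le-\frac a3,\qquad
    \Lambda_k(s+h)\ge-\frac a6.
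  \]
  On this event, every $v\in\mathcal V_k(U(s+h))$ satisfies
  \[
    \e^{-h/2N}\langle v,\chi_sv\rangle
    =\langle v,U(s+h)v\rangle-\langle v,V(h)v\rangle\ge\frac a6\ge1.
  \]
  This proves the first bound.

  For the second, $\Tr\chi_s^2$ has the law of $\sum_j(\eta_j+a)_+^2$, which is
  at most $(\eta_1+a)_+^2\,\mathcal N(-a)$. By \eqref{E:GUE}, the two factors
  have $L^{2p}$ norms at most $Ca^2$ and $Ca^{3/2}$; for the latter, recall that
  $\mathcal N(-a)$ is a Bernoulli sum with mean at most $Ca^{3/2}$. H\"older's
  inequality gives the claim.
\end{proof}

\section{Decay of the mixing coefficients}\label{S:mixing}

We first show that the top curves forget the initial spectrum in total
variation. Let $\eta'$ be an independent copy of $\eta$, and recall the law
$P_\zeta$ of \eqref{E:array}.

\begin{proposition}\label{P:forget}
  Let $k\in\N$, $1\le p<\infty$, $d\ge2$ and $1\le\ell<\infty$. For all large
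  $n$, and every finite set of times $t_i\in[d,d+\ell]$,
  \begin{equation}\label{E:forget}
    \Big(\E\|P_\eta-P_{\eta'}\|_{\TV}^p\Big)^{1/p}
    \le C(\log d)^{12}\,\frac{\sqrt{\ell\wedge d}}d.
  \end{equation}
\end{proposition}

\begin{proof}
  By increasing $C$, we may assume that $d$ is large and that $\varphi$ is
  decreasing on $[d-1,\infty)$. For $t\le d+\ell$, define
  \[
    K(t)=\int_0^t\e^{-(t-s)/2N}b_s\dd s,\qquad
    b_s=2\varphi(s)\chi_s\one_{\{s\ge d-1\}}.
  \]
  The process $U+K$ solves \eqref{E:OU} from $\diag\eta$, with $B$ replaced by
  $B+\int_0^\cdot b_s\dd s$. The drift $b$ is adapted. Conditionally on $\eta$,
  the relative entropy of the drifted noise with respect to Wiener measure is
  therefore at most $H(\eta)/2$, where
  \[
    H(\eta)=\E\Big[\int_{d-1}^{d+\ell}\Tr b_s^2\dd s\,\Big|\,\eta\Big].
  \]
  This is F\"ollmer's entropy bound; see \cite[Proposition~1]{Lehec}. By
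  Pinsker's inequality, the conditional laws of $U+K$ and $U$ on $[0,d+\ell]$
  are within $\sqrt{H(\eta)}/2$ in total variation. Proposition~\ref{P:recent}
  and Minkowski's inequality give
  \begin{equation}\label{E:entropy}
    \|H(\eta)\|_p\le C\int_{d-1}^{d+\ell}\frac{(\log s)^{24}}{s^2}\dd s
    \le C(\log d)^{24}\,\frac{\ell\wedge d}{d^2}.
  \end{equation}

  Next we check that the drift raises the top curves far enough. By
  Proposition~\ref{P:recent} and Markov's inequality, the times in
  $[d-1,d+\ell]$ that are not good have total Lebesgue measure at most $1/2$,
  except with probability $C\e^{-c(\log d)^2}$. Suppose that this holds. Let
  $t\in[d,d+\ell]$ and $v\in\mathcal V_k(U(t))$. Every $b_s$ is a nonnegative
  matrix, so \eqref{E:good} gives
  \[
    \langle v,K(t)v\rangle
    \ge\int_{t-1}^t2\varphi(s)\one_{\{s\text{ is good}\}}\dd s\ge\varphi(t).
  \]
  Combining this with \eqref{E:raise} and Proposition~\ref{P:distant}, we see
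  that the event
  \[
    \mathcal E=\big\{\lambda_j(U^{\eta+\delta}(t))\le\lambda_j(U(t)+K(t))
    \text{ for all }j\le k,\ t\in[d,d+\ell]\big\}
  \]
  satisfies $\Prob(\mathcal E^c)\le C\e^{-c(\log d)^2}$. It follows that,
  simultaneously for all increasing Borel sets $E$,
  \begin{equation}\label{E:increasing}
    P_{\eta+\delta}(E)\le P_\eta(E)+\epsilon(\eta),\qquad
    \epsilon(\eta)=\Prob(\mathcal E^c\mid\eta)+\tfrac12\sqrt{H(\eta)}.
  \end{equation}
  By \eqref{E:entropy}, $\|\epsilon(\eta)\|_p$ is bounded by the right-hand side
  of \eqref{E:forget}.

  Finally, suppose that $\Xi(\eta)$ and $\Xi(\eta')$ are at most $(\log d)^4$.
  By Lemma~\ref{L:rigidity}, this fails with probability at most
  $C\e^{-c(\log d)^2}$. The coordinatewise maximum $\eta^*=\eta\vee\eta'$ lies
  in $\mathbb W$ and satisfies $\eta\le\eta^*\le\eta+\delta$. Hence
  Proposition~\ref{P:MLR}, \eqref{E:monotone} and \eqref{E:increasing} yield
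  \[
    \|P_{\eta^*}-P_\eta\|_{\TV}
    \le\sup_{E\text{ increasing}}\big(P_{\eta+\delta}(E)-P_\eta(E)\big)
    \le\epsilon(\eta).
  \]
  The same holds with $\eta'$ in place of $\eta$. Thus
  $\|P_\eta-P_{\eta'}\|_{\TV}\le\epsilon(\eta)+\epsilon(\eta')$ on this event,
  which proves \eqref{E:forget}.
\end{proof}

\begin{proof}[Proof of \eqref{E:upper}]
  The $\beta$-coefficient is continuous along increasing sequences of
  sigma-fields, and the curves are continuous. It is therefore enough to treat
  finite $\ell,\ell'$ and finitely many points in each interval, with a constant
  that does not depend on these choices. Shift the origin to the middle of the
  gap. By \eqref{E:convergence} and the lower semicontinuity of total variation,
  it is then enough to bound, for large $n$, the $\beta$-coefficient of two
  arrays $Y_-$ and $Y_+$. They consist of the values of
  $\Lambda_1,\dots,\Lambda_k$ at finitely many times in $[-d-2\ell,-d]$ and
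  $[d,d+2\ell']$, respectively.

  Given $\Lambda(0)=\eta$, these arrays are independent. By reversibility, their
  conditional laws $P^-_\eta$ and $P^+_\eta$ are both of the type considered in
  Proposition~\ref{P:forget}. We have the identity of signed measures
  \[
    \operatorname{Law}(Y_-,Y_+)
    -\operatorname{Law}(Y_-)\otimes\operatorname{Law}(Y_+)
    =\tfrac12\E\big[(P^-_\eta-P^-_{\eta'})\otimes(P^+_\eta-P^+_{\eta'})\big].
  \]
  The total mass of the absolute value of a signed measure is multiplicative
  under tensor products. For a difference of probability measures, it is twice
  their total variation distance. Therefore
  \[
    \beta(\sigma(Y_-),\sigma(Y_+))
    \le\E\big[\|P^-_\eta-P^-_{\eta'}\|_{\TV}\,\|P^+_\eta-P^+_{\eta'}\|_{\TV}\big].
  \]
  The Cauchy--Schwarz inequality and \eqref{E:forget} with $p=2$ give
  \eqref{E:upper}.
\end{proof}

For the lower bound we test against spatial averages. We will use Davydov's
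inequality \cite{Davydov}: for $p>2$ and random variables $F,G$ measurable with
respect to $\mathcal G,\mathcal H$,
\begin{equation}\label{E:Davydov}
  |\Cov(F,G)|\le12\,\alpha(\mathcal G,\mathcal H)^{1-2/p}\|F\|_p\|G\|_p.
\end{equation}
To lose only a small power of $d$, we need high moments of the averages. Write
$\overline X=X_1-\E X_1(0)$.

\begin{lemma}\label{L:moments}
  For $2\le p<\infty$ and $L\ge1$,
  \[
    \Big\|\int_0^L\overline X(x)\dd x\Big\|_p\le C\sqrt L\,(\log(L+2))^{15}.
  \]
\end{lemma}

\begin{proof}
  Put $\mathcal G_x=\F^1_{(-\infty,x]}$ and $p'=p/(p-1)$. Let $y\ge2$, let
  $g:\R\to\R$ be bounded and continuous, and let $F$ be a bounded continuous
  function of finitely many values of the top curve at nonpositive times. In the
  matrix model, the Markov property and Proposition~\ref{P:forget} give
  \[
    |\Cov(F,g(\Lambda_1(2y)))|
    \le2\|g\|_\infty\E\big[|F|\,\|P_\eta-P_{\eta'}\|_{\TV}\big]
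    \le C\|g\|_\infty\|F\|_{p'}\frac{(\log y)^{12}}y.
  \]
  Let $n\to\infty$. Such functions $F$ are dense in $L^{p'}(\mathcal G_0)$, so
  duality gives
  \[
    \big\|\E[g(X_1(y))\mid\mathcal G_0]-\E g(X_1(y))\big\|_p
    \le C\|g\|_\infty\frac{(\log y)^{12}}y.
  \]
  Take for $g$ the identity truncated at $\pm(\log y)^2$. Since $X_1(0)$ has
  exponential tails, we obtain
  \[
    \big\|\E[\overline X(y)\mid\mathcal G_0]\big\|_p
    \le\frac{C(\log(y+2))^{14}}{y+1},\qquad y\ge0,
  \]
  the range $y\le2$ being trivial.

  Let $A_L=\int_0^L\overline X(x)\dd x$, and for integers $j\ge0$ put
  $R_j=\E[\int_{j\wedge L}^L\overline X(x)\dd x\mid\mathcal G_j]$. By
  stationarity, $\|R_j\|_p\le C(\log(L+2))^{15}$. The martingale
  $\E[A_L\mid\mathcal G_j]$ starts at $R_0$ and equals $A_L$ at
  $j=\lceil L\rceil$. Its increments are
  \[
    \int_{j-1}^{j\wedge L}\overline X(x)\dd x+R_j-R_{j-1}.
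  \]
  Burkholder's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{E:lower}]
  Shrinking the intervals can only decrease $\alpha$, so we may assume that
  $\ell,\ell'\le d$. Let $F=\int_I\overline X$ and $G=\int_J\overline X$. Points
  of $I$ and $J$ are at distance between $d$ and $3d$. For large $d$,
  \eqref{E:Widom} therefore gives $\Cov(F,G)\ge c\ell\ell'/d^2$. By
  \eqref{E:Davydov} and Lemma~\ref{L:moments}, for every $p>2$,
  \[
    \alpha(\F^1_I,\F^1_J)^{1-2/p}\ge\frac{c\sqrt{\ell\ell'}}{d^2(\log d)^{30}}.
  \]
  Since $\sqrt{\ell\ell'}/d^2\ge d^{-2}$, taking $p$ large in terms of
  $\varepsilon$ proves \eqref{E:lower}. This completes the proof of
  Theorem~\ref{T:main}.
\end{proof}

\section{The full ensemble and Gaussian fluctuations}\label{S:applications}

\begin{proof}[Proof of Theorem~\ref{T:full}]
  We begin with the Bernoulli property. Choose an increasing sequence of finite
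  partitions $\mathcal P_m$ that generates $\F^\infty_\R$, with $\mathcal P_m$
  measurable with respect to $\F^m_{[-m,m]}$. By \eqref{E:upper} with
  $\ell=\ell'=\infty$, the integer shifts of $\mathcal P_m$ form an absolutely
  regular sequence. That is, $\mathcal P_m$ is weakly Bernoulli, and so it
  generates a Bernoulli factor by the theorem of Friedman and Ornstein
  \cite{FO}. A system generated by an increasing sequence of Bernoulli factors
  is Bernoulli \cite{Ornstein}. This proves the second assertion.

  For \eqref{E:nonmixing}, write $Y_f(x)=\sum_jf(X_j(x))$, and let
  $f_\theta(r)=\e^{\theta r}$ with $0<\theta<1$. The Airy line ensemble is
  determinantal with the extended Airy kernel \cite{PS}. For $x=0$ or $x\ge1$,
  this gives
  \begin{align*}
    &\Cov(Y_{f_\theta}(0),Y_{f_\theta}(x))\\
    &\qquad=\int_0^\infty\!\mathrm da\int_{-\infty}^0\!\mathrm db\
    \e^{-x(a-b)}\Big(\int_\R\e^{\theta r}\Ai(r+a)\Ai(r+b)\dd r\Big)^2.
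  \end{align*}
  By Okounkov's identity \cite{Okounkov}, the inner integral equals
  \[
    \frac1{\sqrt{4\pi\theta}}
    \exp\Big\{\frac{\theta^3}{12}-\frac{\theta(a+b)}2
    -\frac{(a-b)^2}{4\theta}\Big\}.
  \]
  Integrating with $s=a-b$ fixed, we get
  \[
    \Cov(Y_{f_\theta}(0),Y_{f_\theta}(x))
    =\frac{\e^{\theta^3/6}}{4\pi\theta}\int_0^\infty
    \e^{-xs-s^2/(2\theta)}\,\frac{\sinh(\theta s)}\theta\dd s.
  \]
  Set $\theta=d^{-2}$ and let $d\to\infty$. Then
  \begin{equation}\label{E:linear-limit}
  \begin{gathered}
    \Var Y_{f_\theta}(0)\to\frac1{4\pi},\\
    \Cov(Y_{f_\theta}(0),Y_{f_\theta}(d))
    \to\frac1{4\pi}\int_0^\infty s\,\e^{-s-s^2/2}\dd s>0.
  \end{gathered}
  \end{equation}
  Let $f=f_\theta\wedge1$, and let $\Pi$ be the Airy kernel, an orthogonal
  projection on $L^2(\R)$. Then
  \[
    \Var Y_{f_\theta-f}(0)\le\int_0^\infty(\e^{\theta r}-1)^2\,\Pi(r,r)\dd r
    \longrightarrow0.
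  \]
  Hence \eqref{E:linear-limit} also holds with $f$ in place of $f_\theta$.

  It remains to bound a fourth moment, which we do as in \cite{BD}. The fourth
  cumulant of $Y_f(0)$ is \cite{Soshnikov}
  \[
    \sum_{m=1}^4\frac{(-1)^{m-1}}m
    \sum_{\substack{i_1+\cdots+i_m=4\\ i_1,\dots,i_m\ge1}}
    \frac{4!}{i_1!\cdots i_m!}\Tr\big(\Pi f^{i_1}\Pi\cdots\Pi f^{i_m}\Pi\big).
  \]
  Insert $1=\Pi+(1-\Pi)$ between adjacent copies of $f$. The terms
  $\Tr(\Pi f\Pi)^4$ cancel, since their total coefficient is the fourth
  derivative of $\log\e^s$. Every other term contains both $\Pi f(1-\Pi)$ and
  $(1-\Pi)f\Pi$. As $0\le f\le1$, each such term is at most
  $\|(1-\Pi)f\Pi\|_{\mathrm{HS}}^2=\Var Y_f(0)$ in absolute value. Thus
  $Y_f(0)-\E Y_f(0)$ is bounded in $L^4$ as $d\to\infty$. Applying
  \eqref{E:Davydov} with $p=4$ to the centered versions of $Y_f(0)$ and $Y_f(d)$,
  and using \eqref{E:linear-limit}, we obtain \eqref{E:nonmixing}.
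\end{proof}

By \eqref{E:lower}, the half-line coefficients do not satisfy the classical
condition $\sum_d\alpha(d)^{1-2/p}<\infty$ for any finite $p$. The central limit
theorem relies instead on the faster decay between a half-line and a unit
interval.

\begin{proof}[Proof of Theorem~\ref{T:CLT}]
  We may assume that $\E Z_0=0$. Put $\mathcal M=\F^k_{(-\infty,1]}$. The
  sequence $(Z_j)$ is stationary, and it is ergodic by \eqref{E:upper}. For
  $j\ge3$, let $\xi_j$ be the sign of $\E[Z_j\mid\mathcal M]$. The variable
  $|Z_0|\xi_j$ is $\mathcal M$-measurable. By \eqref{E:Davydov}, and
  \eqref{E:upper} with $\ell=\infty$ and $\ell'=1$,
  \[
    \E\big|Z_0\,\E[Z_j\mid\mathcal M]\big|=\Cov(|Z_0|\xi_j,Z_j)
    \le C\|Z_0\|_p^2\Big(\frac{(\log j)^{24}}{j^{3/2}}\Big)^{1-2/p}.
  \]
  The right-hand side is summable because $p>6$. Hence the series defining
  $\varsigma^2$ converges absolutely, and
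  $\sum_{j\ge1}Z_0\,\E[Z_j\mid\mathcal M]$ converges in $L^1$. By the theorem of
  Dedecker and Rio \cite[Theorem~1]{DR}, this last condition implies the
  invariance principle, with variance $\varsigma^2$, for a stationary ergodic
  adapted sequence of centered square-integrable variables. The theorem follows.
\end{proof}

\end{document}
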